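\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\NN}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

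\begin{document}
\title{Wronskians and strong resolution with normally flat centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hironaka's desingularization theorem in characteristic zero in its strong functorial form, with smooth normally flat centers. The passage from the Hilbert--Samuel function to marked ideals is reduced to a formula. The Wronskians of sections of an ideal, suitably marked, generate a Rees algebra whose cosupport is the maximal Samuel stratum, and this remains true after admissible blow-ups. The reason is that every element of a reduced standard basis, in any coordinates, is a Wronskian up to a unit. No generic coordinates and no Henselian division are needed.
\end{abstract}

\maketitle
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

Let $h_1,\dots,h_r$ be power series in one variable, in characteristic zero, of orders $d_1<\dots<d_r$. Their classical {\bf Wronskian} vanishes to order $d_1+\dots+d_r-\binom r2$: the sum of the orders, less the number of derivatives taken. For an ideal in several variables the corresponding list of orders $d_1\le d_2\le\cdots$ is another way of writing the {\bf Hilbert--Samuel function}. We show that the same count then controls this function under blow-ups.

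Such control is what separates the {\bf strong desingularization theorem} of Hironaka \cite{H1} from the weaker theorem proved in \cite{W1}, \cite{Ko}. In the strong form every center is a smooth subvariety of the singular variety itself, and the variety is normally flat along it. To obtain this one must find a marked ideal whose cosupport is the maximal Samuel stratum, before and after blow-ups. At a single point the formal standard basis does this. The difficulty is that a standard basis consists of formal series, and depends on the point and on the coordinates.

Hironaka \cite{H2} overcame this by Henselian division, and Villamayor's algorithm \cite{V1}, \cite{V2} relies on his result. Bierstone and Milman \cite[Chapter III]{BM2} constructed a semicoherent presentation from generic coordinates and the combinatorics of monotone diagrams. In both approaches the local presentations are patched by means of test sequences; see \cite{BM3}, \cite{BGV}. W\l odarczyk \cite{W2} proved a singular implicit function theorem, by way of filtered Stanley decompositions, and used it to construct a standard basis along the stratum on an \'etale neighborhood. He then showed that the Rees algebra it generates is canonical. Other methods change the kind of center: they are equimultiple in \cite{V4} and weighted in \cite{W3}.

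Here we write the canonical algebra down directly. It is generated by the marked functions
\[
\bigl(\det[P_ah_b]_{a,b\le r},\ \ d_1+\dots+d_r-\textstyle\sum_a\ord P_a\bigr),
\]
where the $h_b$ are sections of the ideal and the $P_a$ are differential operators. This algebra is global and coherent, and involves no choices. Expanding one determinant along a column shows that it contains the reduced standard basis at each point of the stratum, in \emph{every} coordinate system (Theorem \ref{key}). Standard bases therefore never have to be algebraized, extended to a neighborhood, or compared. Moreover, to study a point of a blow-up we may choose coordinates in which it is the origin of a chart, and the blow-up becomes a substitution of monomials (Theorem \ref{stable}).

From this we deduce the strong resolution theorems of \cite[Theorems 8.1.1 and 8.1.2]{W2}, with all their functoriality properties. The division and implicit function theorems of \cite{W2} are neither used nor reproved. We quote no resolution theorem, and Bennett's results \cite{Be} are recovered in the form needed.

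The new ingredients are Definition \ref{wr} and Theorem \ref{key}. That Samuel strata can be described by sheaves of jets goes back to \cite{Be} and \cite{LT}, and the generalized Jacobians of \cite{W2} are minors of the matrix we use. The proof of Theorem \ref{stable} is a shortened form of the standard basis computations in \cite{BM1}, \cite{BM2}, \cite{W2}. Section 4 is the known algorithm of \cite{V1}, \cite{BM2}, \cite{W1}, \cite{Ko}, included to make the proof complete.

Section 1 fixes the language of Rees algebras and standard bases. Section 2 contains the whole reduction of the Hilbert--Samuel function to a Rees algebra. In Section 3 we state the desingularization theorems and derive them from the resolution of Rees algebras, which is proved in Section 4.

\section{Marked ideals and standard bases}

Let $K$ be a field of characteristic zero with algebraic closure $k$. Schemes are separated and of finite type over $K$, and $X$ is smooth of pure dimension $n$. Points are $k$-points. At a point $p$ we write $B=k[[x_1,\dots,x_n]]$ for the completed local ring of $X_k$, and a hat for completion. Inclusions of coherent ideals can be tested in these rings. We put $D_\delta=\frac1{\delta!}\partial^{|\delta|}/\partial x^\delta$, and $D_\delta=0$ if $\delta$ has a negative entry.

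\subsection{Rees algebras and their resolutions}

A \emph{Rees algebra} $\cR$ is a decreasing sequence of coherent ideals $\cR^j$ with $\cR^i\cR^j\subset\cR^{i+j}$ and $\cR^j=\cO_X$ for $j\le0$. A family of \emph{marked ideals} $(\cJ_\lambda,b_\lambda)$ generates the smallest Rees algebra $\langle\cJ_\lambda,b_\lambda\rangle$ with $\cJ_\lambda\subset\cR^{b_\lambda}$. The algebra generated by $\cR$ and $\cS$ is written $\cR+\cS$. Set
\[
\cosupp\cR=\{p\mid \ord_p\cR^j\ge j\text{ for all }j\}.
\]
It suffices to test this condition on generators.

We call $\cR$ \emph{differential} if every derivation maps $\cR^j$ into $\cR^{j-1}$. The smallest differential algebra $\cD\cR$ containing $\cR$ is generated by the $(D_\delta f,b-|\delta|)$, where $(f,b)$ runs over generators of $\cR$. It has the same cosupport as $\cR$. A differential algebra has cosupport $V(\cR^1)$, and elsewhere it is \emph{trivial}: all $\cR^j=\cO_X$.

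Let $C\subset\cosupp\cR$ be smooth and closed. Derivatives of order less than $j$ of sections of $\cR^j$ vanish on $C$, so $\cR^j\subset\cI_C^j$. Let $\sigma:X'\to X$ be the blow-up of $C$, and let $y$ be a local equation of the exceptional divisor. The \emph{transform} of $\cR$ is $\cR'=\langle y^{-j}\sigma^*\cR^j,j\rangle$. It is generated by the transforms of any generators of $\cR$, and its cosupport lies over that of $\cR$. Centers of codimension one or zero are allowed; blowing up a component deletes it.

A \emph{boundary} $E=(E^1,\dots,E^l)$ is a list of smooth divisors, possibly empty or reducible, whose sum has simple normal crossings (SNC). A smooth $C$ \emph{has SNC with} $E$ if, at each $p\in C$, the equations of the members which pass through $p$ but do not contain the germ of $C$ form part of a coordinate system on $C$. If moreover no member contains a component of $C$, we call $C$ \emph{transversal} to $E$. After blowing up a center having SNC with $E$, the new boundary consists of the strict transforms of the members of $E$, followed by the exceptional divisor.

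\begin{definition}
A sequence of blow-ups is \emph{admissible} for $(X,\cR,E)$ if each center is smooth, lies in the cosupport of the current transform $\cR_i$, and has SNC with the current boundary $E_i$. It is a \emph{resolution} if the last cosupport is empty.
\end{definition}

\begin{lemma}[Giraud \cite{Gi}]\label{giraud}
We have $\cD((\cD\cR)')=\cD(\cR')$. Hence $\cR$ and $\cD\cR$ have the same admissible sequences, and the same cosupports along them.
\end{lemma}

\begin{proof}
Take for $y$ one of the coordinates defining $C$. If $\theta$ is a derivation on $X$, then $y\theta$ is regular on the corresponding chart of $X'$, and
\[
y^{1-j}\theta f=(y\theta)(y^{-j}f)+j\,\theta(y)\,y^{-j}f .
\]
Iterating gives $(\cD\cR)'\subset\cD(\cR')$. Clearly $\cR'\subset(\cD\cR)'$.
\end{proof}

These notions and the lemma apply equally to ideals of $B$, and are compatible with completion.

\subsection{Diagrams of initial exponents}

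Fix a total order on $\NN^n$ which is compatible with addition and refines the degree. For $0\ne f\in B$ let $\exp f$ be the least exponent occurring in $f$. The \emph{diagram} of an ideal $I\subset B$ is $\Delta=\{\exp f\mid 0\neq f\in I\}$. Its \emph{vertices} are its finitely many minimal elements for divisibility of monomials.

For each vertex $\alpha$ choose $f_\alpha\in I$ with initial term $x^\alpha$. For $\beta\in\Delta$ let $\alpha(\beta)$ be the least vertex dividing $\beta$, and put $g_\beta=x^{\beta-\alpha(\beta)}f_{\alpha(\beta)}$. Cancelling initial terms one at a time, we write any $f\in B$ uniquely as
\begin{equation}\label{div}
f=\sum_{\beta\in\Delta}c_\beta g_\beta+\sum_{\beta\notin\Delta}c_\beta x^\beta,\qquad c_\beta\in k,\quad c_\beta=0\text{ for }\beta<\exp f .
\end{equation}
This is Hironaka's formal division. The second sum, the \emph{remainder}, vanishes exactly when $f\in I$. So the Hilbert--Samuel function $H_I(j)=\dim_kB/(I+(x)^{j+1})$ equals
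\[
H_\Delta(j)=\#\{\beta\notin\Delta\mid|\beta|\le j\}.
\]

Subtracting from $x^\alpha$ its remainder, we can choose $f_\alpha$ so that all its exponents other than $\alpha$ lie outside $\Delta$. These uniquely determined $f_\alpha$ form the \emph{reduced standard basis} of $I$. They have the following property:
\begin{equation}\label{red}
\text{no monomial of $f_\alpha$ is divisible by $x^\beta$ with $\beta\in\Delta\setminus\{\alpha\}$.}
\end{equation}

Hilbert--Samuel functions are compared lexicographically.

\begin{lemma}[cf.\ \cite{BM1}, \cite{Ma}, \cite{W2}]\label{dcc}
For fixed $n$ there is no infinite strictly decreasing sequence of Hilbert--Samuel functions, and only finitely many diagrams have a given function.
\end{lemma}

\begin{proof}
It suffices to show that if $H_{\Delta_1}\ge H_{\Delta_2}\ge\cdots$, then infinitely many $\Delta_i$ coincide. Pass to a subsequence which is eventually constant in each degree, and let $\Delta$ be its limit. Then $H_\Delta\le H_{\Delta_i}$ for all $i$. Since $\Delta$ has finitely many vertices, $\Delta\subset\Delta_i$ for large $i$. These two facts force $\Delta=\Delta_i$ for large $i$.
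\end{proof}

\section{Canonical Rees algebra of Wronskians}

\subsection{Wronskians of an ideal}\label{s:wr}

Let $\cI\subset\cO_X$ be a coherent ideal, and write $H_p(\cI)$ for the Hilbert--Samuel function of its completion at $p$. A \emph{Wronskian of size $r$ and level $l$} is a determinant $\det[P_ah_b]_{a,b\le r}$, where the $h_b$ are local sections of $\cI$ and the $P_a$ are differential operators whose orders add up to at most $l$. Let $\cW_{r,l}$ be the ideal generated by these determinants. On a coordinate chart it suffices to take $P_a=D_{\delta_a}$.

Suppose that $\cI=(e_1,\dots,e_m)$ on the chart, and consider the matrix
\[
M_l=[D_{\delta-\gamma}e_i],\qquad\text{with rows $\delta$, columns $(\gamma,i)$, and }|\delta|,|\gamma|\le l.
\]
Its columns are the coefficient vectors of the Taylor series $\xi^\gamma e_i(x+\xi)$. By the Leibniz rule and the identity $\xi=(x+\xi)-x$, they span the same $\cO_X$-module as the vectors $(D_\delta h)_\delta$ with $h\in\cI$. So $\cW_{r,l}$ is generated by the $r\times r$ minors of $M_l$ with $\sum|\delta_a|\le l$. In particular it is coherent, it commutes with field extensions, and its completion is generated by the Wronskians of $\widehat\cI$.

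The number of rows of $M_l$ minus its rank at $p$ is $H_p(\cI)(l)$. Hence $p\mapsto H_p(\cI)(l)$ is upper semicontinuous. Maximizing the values for $l=0,1,\dots$ in turn gives a descending chain of nonempty closed sets. This chain stabilizes, so $H_p(\cI)$ attains a maximum.

For the rest of this section, let $H$ be the Hilbert--Samuel function of some nonzero proper ideal of $B$, and assume that
\[
H_p(\cI)\le H\quad\text{for all }p\in X.
\]
Put $S=\{p\mid H_p(\cI)=H\}$. Define $1\le d_1\le d_2\le\cdots$ and $w_r$ by
\[
\#\{i\mid d_i\le j\}=\tbinom{n+j}{n}-H(j),\qquad w_r=d_1+\dots+d_r .
\]
Thus the $d_i$ are the degrees of the elements of any diagram with function $H$.

\begin{definition}\label{wr}
The \emph{Wronskian algebra} $\cW(\cI)$ is generated by the marked ideals $(\cW_{r,l},\,w_r-l)$ for $r\ge1$ and $0\le l<w_r$.
\end{definition}

Differentiating a determinant row by row shows that $\cW(\cI)$ is differential. The Wronskians of size one show that $\cI\subset\cW(\cI)^1$.

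\begin{example}
Let $\cI=(u,g)$ on the $(u,v)$-plane, with $g=u+v^2$. Then $d_1=1$ and $d_2=2$. The Wronskian of $u,g$ for the operators $1,\partial_u$ is $u\partial_ug-g=-v^2$, and its mark is $3-1=2$. The determinant has carried out the division of $g$ by $u$.
\end{example}

\subsection{Description of the Samuel stratum}

\begin{theorem}\label{key}
The algebra $\cW=\cW(\cI)$ is trivial outside $S$. At $p\in S$, let $(f_\alpha)$ be the reduced standard basis of $I=\widehat\cI$ for any coordinates and any order as above. Then
\[
\widehat\cW=\cD\langle f_\alpha,|\alpha|\rangle .
\]
In particular, $\cosupp\cW=S$.
\end{theorem}

\begin{proof}
Let $p$ be any point. List the diagram of $I$ as $\beta_1<\beta_2<\cdots$. The coefficient of $x^{\beta_a}$ in $g_{\beta_b}$ is $0$ for $a<b$ and $1$ for $a=b$. So
\[
U_r=\det[D_{\beta_a}g_{\beta_b}]_{a,b\le r}
\]
is a unit for every $r$. If $H_p(\cI)<H$, there is an $r$ with $|\beta_i|=d_i$ for $i<r$ and $|\beta_r|<d_r$. Then $U_r$ has level less than $w_r$, and $\cW$ is trivial at $p$.

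From now on let $p\in S$, so that $|\beta_i|=d_i$ for all $i$. Put $\cG=\cD\langle f_\alpha,|\alpha|\rangle$.

\smallskip
\emph{The inclusion $\cG\subset\widehat\cW$.} Let $\alpha=\beta_r$ be a vertex. Form the Wronskian of $g_{\beta_1},\dots,g_{\beta_{r-1}},f_\alpha$ for the operators $D_{\beta_1},\dots,D_{\beta_{r-1}},1$. By \eqref{red}, $D_{\beta_a}f_\alpha$ vanishes identically for $a<r$. The last column is therefore $(0,\dots,0,f_\alpha)$, and the determinant is $U_{r-1}f_\alpha$, where $U_0=1$. Its mark is $w_r-w_{r-1}=|\alpha|$. Thus $f_\alpha\in\widehat\cW^{|\alpha|}$. As $\widehat\cW$ is differential, it contains $\cG$.

\smallskip
\emph{The inclusion $\widehat\cW\subset\cG$.} Write $g_{\beta_i}=x^{\gamma_i}f_{\alpha_i}$, and set
\[
G_i=\xi^{\gamma_i}f_{\alpha_i}(x+\xi)\in k[[x,\xi]].
\]
The coefficient of $\xi^\delta$ in $G_i$ is $D_{\delta-\gamma_i}f_{\alpha_i}$, which lies in $\cG^{d_i-|\delta|}$. We claim that every $h\in I$ has an expansion
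\begin{equation}\label{taylor}
h(x+\xi)=\sum_i a_i(x)\,G_i,\qquad a_i\in B.
\end{equation}
Use the variables $x$ and $t=x+\xi$. Let $\widetilde I$ be the closed ideal of all series $\sum_\epsilon x^\epsilon h_\epsilon(t)$ with $h_\epsilon\in I$. It contains $h(t)$ and all $G_i$, and $G_i\equiv g_{\beta_i}(t)$ modulo $(x)$. Given $G\in\widetilde I$, apply \eqref{div} to its coefficient $h_0$. This gives constants $c_i$ with $G-\sum c_iG_i\in\sum_jx_j\widetilde I$. Iterating proves the claim. The sums converge because $G_i$ has order $d_i\to\infty$.

A Wronskian $\det[D_{\delta_a}h_b]$ is a minor of the coefficient matrix of the series $h_b(x+\xi)$. By \eqref{taylor} and multilinearity, it is a convergent $B$-linear combination of the corresponding minors for $G_{i_1},\dots,G_{i_r}$ with $i_1<\dots<i_r$. Such a minor lies in $\cG^j$ for
\[
j=\sum_b d_{i_b}-\sum_a|\delta_a|\ \ge\ w_r-\sum_a|\delta_a|.
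\]
Ideals of $B$ are closed, so $\widehat\cW\subset\cG$.
\end{proof}

\begin{corollary}\label{props}\
\begin{enumerate}
\item $\cW(\cI)$ is finitely generated.
\item Let $\phi$ be a smooth morphism to $X$ of relative dimension $q$. Then $\phi^*\cW(\cI)=\cW(\phi^*\cI)$, where $H$ is replaced by its $q$-fold iterated sum.
\item Let $X\subset X^*$ be a closed embedding of smooth schemes, and let $\cI^*\subset\cO_{X^*}$ be the preimage of $\cI$. Then $\cW(\cI^*)|_X=\cW(\cI)$.
\item The scheme $V(\cI)$ is normally flat along every smooth closed $C\subset S$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma \ref{dcc}, the degrees of the vertices at the points of $S$ have a common bound $\mu$. By the theorem, $\cW$ is generated by $\cW^1,\dots,\cW^\mu$.

(2) On completions, $\phi$ adjoins $q$ variables. This replaces Hilbert--Samuel functions by their iterated sums, an operation which preserves strict inequalities. It leaves the reduced standard basis unchanged.

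(3) On completions, $\widehat{\cI^*}=(u)+I\,B[[u]]$. Its reduced standard basis consists of the variables $u_j$ and the $f_\alpha$.

(4) Choose coordinates with $P=\widehat{\cI_C}=(x_1,\dots,x_c)$. We have $f_\alpha\in\widehat\cW^{|\alpha|}\subset P^{|\alpha|}$. So the vertices involve only $x_1,\dots,x_c$, and $g_\beta\in P^j$ whenever $x^\beta\in P^j$. Hence the remainder in \eqref{div} of an element of $P^j$ lies in $P^j$. It follows that $\gr_P(B/I)$ is free over $k[[x_{c+1},\dots,x_n]]$, with basis the monomials in $x_1,\dots,x_c$ outside $\Delta$.
\end{proof}

\subsection{Stability under blow-ups}

\begin{theorem}\label{stable}
Let $\sigma:X'\to X$ be the blow-up of a smooth closed $C\subset S$, and let $\cI'=\bigcup_l(\sigma^*\cI:y^l)$ be the strict transform of $\cI$. Then $H_{p'}(\cI')\le H$ for all $p'\in X'$, and, for the same function $H$,
\[
\cW(\cI')=\cD\bigl(\cW(\cI)'\bigr).
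\]
\end{theorem}

\begin{proof}
We need only consider a point $p'$ over a point $p\in C$. Choose regular parameters $x=(z,y,t)$ at $p$, with $y$ a single variable, such that $\cI_C=(z,y)$ and $p'$ is the origin of the chart with coordinates $(z'=z/y,\,y,\,t)$. At both points, order monomials by degree, then by degree in $(y,t)$ with the smaller degree first, and then lexicographically. Let $\Delta$ and $\Delta'$ be the diagrams of $\cI$ at $p$ and of $\cI'$ at $p'$, and let $(f_\alpha)$ be the reduced standard basis at $p$.

By Theorem \ref{key}, $f_\alpha\in(z,y)^{|\alpha|}$. Saturation commutes with completion, so $f'_\alpha=y^{-|\alpha|}\sigma^*f_\alpha$ lies in $\widehat{\cI'}$. By Theorem \ref{key} and Lemma \ref{giraud},
\begin{equation}\label{rhs}
\cD\bigl(\cW(\cI)'\bigr)^{\wedge}=\cD\langle f'_\alpha,|\alpha|\rangle .
\end{equation}
The series $f'_\alpha$ is obtained from $f_\alpha$ by the injective substitution
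\[
z^ay^bt^c\longmapsto z'^{\,a}y^{|a|+b-|\alpha|}t^c,
\]
which \emph{does not change the exponent of $z$}.

Call a vertex $\alpha$ \emph{good} if $\ord f'_\alpha\ge|\alpha|$. The terms of $f'_\alpha$ which are free of $y$ and $t$ come exactly from the terms of $f_\alpha$ of degree $|\alpha|$. These have $c=0$ and become $z'^{\,a}$. If $\alpha$ is good, they must therefore have $b=0$. By the choice of the order we conclude:
\begin{equation}\label{good}
\text{if $\alpha$ is good, then $x^\alpha$ involves only $z$, and $\exp f'_\alpha=\alpha$.}
\end{equation}

\emph{Case 1. Some vertex is not good.} Let $\alpha$ be such a vertex, of least degree $d$. By \eqref{good}, every element of $\Delta$ of degree less than $d$ lies in $\Delta'$. The exponent $\beta=\exp f'_\alpha\in\Delta'$ also has degree less than $d$, and it does not lie in $\Delta$. Otherwise it would be divisible by a good vertex. That vertex involves only $z$, so it would divide the corresponding monomial of $f_\alpha$, contrary to \eqref{red}. Thus $\Delta'$ strictly contains $\Delta$ in the range of degrees less than $d$, and $H_{p'}(\cI')<H$. The algebra \eqref{rhs} is trivial, as $\ord f'_\alpha<|\alpha|$.

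\emph{Case 2. All vertices are good.} Then $\Delta\subset\Delta'$. Moreover, whether $\beta\in\Delta$, and if so the vertex $\alpha(\beta)$, depend only on the $z$-part of $\beta$.

Let $0\neq g\in\cI_p$. Grouping the terms of \eqref{div} gives $g=\sum q_\alpha f_\alpha$, where $\alpha(\gamma+\alpha)=\alpha$ for every exponent $\gamma$ of $q_\alpha$. In
\[
\sigma^*g=\sum y^{|\alpha|}\,\sigma^*(q_\alpha)\,f'_\alpha
\]
the summand indexed by $\alpha$, if nonzero, therefore has an initial exponent $\beta\in\Delta$ with $\alpha(\beta)=\alpha$. These exponents are distinct, so $\exp\sigma^*g\in\Delta$.

The local ring at $p'$ is a localization of $\cO_{X,p}[z/y]$. Clearing denominators, we write any nonzero element of $\cI'_{p'}$ as a unit times $y^{-l}\sigma^*g$, with $g\in\cI_p$. So its initial exponent lies in $\Delta$. As $\cI'_{p'}$ is dense in its completion, $\Delta'=\Delta$ and $H_{p'}(\cI')=H$. The exponents of $f'_\alpha$ other than $\alpha$ still lie outside $\Delta$, so $(f'_\alpha)$ is the reduced standard basis at $p'$.

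We have shown that $H_{p'}(\cI')\le H$ everywhere, so Theorem \ref{key} applies to $\cI'$. In both cases it identifies the completion of $\cW(\cI')$ with \eqref{rhs}.
\end{proof}

Induction and Lemma \ref{giraud} now give the reduction we were after.

\begin{corollary}\label{reduction}
Along any admissible sequence for $\cW=\cW(\cI)$, the strict transforms $\cI_i$ satisfy $H_p(\cI_i)\le H$ and $\cW(\cI_i)=\cD(\cW_i)$. Hence
\[
\cosupp\cW_i=\{p\mid H_p(\cI_i)=H\}.
\]
All centers are normally flat, and after a resolution of $\cW$ the Hilbert--Samuel function is everywhere less than $H$. \qed
\end{corollary}

\section{Strong Hironaka desingularization in characteristic zero}

\subsection{The resolution theorems}

A rule assigning sequences of blow-ups is \emph{functorial} if it commutes with field extensions and with smooth morphisms of constant relative dimension. Here blow-ups of empty centers, and empty members of boundaries, are discarded. The composite of the blow-ups then commutes with all smooth morphisms, since relative dimension is locally constant.

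\begin{theorem}[Strong resolution with normally flat centers]\label{main}
To every reduced scheme $Y$ of finite type over $K$ one can assign a sequence $Y=Y_0\leftarrow Y_1\leftarrow\dots\leftarrow Y_r$ of blow-ups with smooth nowhere dense centers $C_i\subset Y_i$ such that:
\begin{enumerate}
\item Either $C_i\subset\Sing Y_i$, or $Y_i$ is smooth and $C_i$ lies in the exceptional divisor of $Y_i\to Y$.
\item The Hilbert--Samuel function of $Y_i$ is locally constant on $C_i$, and $Y_i$ is normally flat along $C_i$.
\item $Y_r$ is smooth, $Y_r\to Y$ is an isomorphism over $Y\setminus\Sing Y$, and the preimage of $\Sing Y$ is the exceptional divisor, which has SNC.
\item The sequence is functorial. Every group action on the scheme $Y$, preserving $K$ or not, lifts to $Y_r$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Strong embedded resolution]\label{emb}
Let $Y\subset X$ be a reduced closed subscheme, and let $E$ be an SNC divisor on $X$. There is a sequence $X=X_0\leftarrow\dots\leftarrow X_r$ of blow-ups with smooth centers $C_i$, nowhere dense in the strict transforms $Y_i$, such that:
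\begin{enumerate}
\item $C_i$ has SNC with the boundary $E_i$. Either $C_i\subset\Sing Y_i$, or $Y_i$ is smooth and $C_i\subset E_i$.
\item Condition {\rm(2)} of Theorem \ref{main} holds.
\item $Y_r$ is smooth and has SNC with $E_r$.
\item The sequence is functorial. Its centers do not change under a closed embedding $X\subset X^*$ transversal to an SNC divisor $E^*$ with $E^*|_X=E$. Every group action on $(X,Y,E)$, preserving $K$ or not, lifts to $X_r$.
\end{enumerate}
\end{theorem}

We shall use an elementary \emph{descent principle}. Let $U\to X$ be the disjoint union of the members of a finite open cover. A sequence of blow-ups of $U$ whose two pull-backs to $U\times_XU$ agree comes from a unique sequence on $X$: glue the first centers, blow up, and repeat. Likewise, two sequences on $X$ agree if their pull-backs to $U$ agree.

\subsection{Reduction to the resolution of Rees algebras}

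A \emph{contact subscheme} for a differential algebra $\cR$ is a smooth closed $N\subset X$ of pure dimension with $\cI_N\subset\cR^1$. We say that $\cR$ \emph{has contact in dimension $m$} if such an $N$ of dimension $m$ exists near every point of the cosupport. Away from the cosupport we take $N=\emptyset$. The following statement is proved in Section 4.

\begin{theorem}\label{rees}
Let $\cR$ be a finitely generated Rees algebra on $X$, and let $E$ be a boundary.
\begin{enumerate}
\item There is a functorial resolution $\Res(X,\cR,E)$.
\item If $\cR$ is differential and has contact in dimension $m$, there is a resolution $\Res_m(X,\cR,E)$ which depends on $E$ only as a divisor and has these properties.
\begin{enumerate}
\item It is functorial, with $m$ replaced by $m+q$ under a smooth morphism of relative dimension $q$.
\item Let $X\subset X^*$ and $E^*$ be as in Theorem \ref{emb}. If $\cR^*$ is finitely generated and differential, $\cI_X\subset(\cR^*)^1$ and $\cR^*|_X=\cR$, then $\Res_m(X^*,\cR^*,E^*)$ has the same centers.
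\item If $\cR=\langle\cI_N,1\rangle$ with $N$ smooth of dimension $m$, the centers lie in the boundary, except possibly for a last blow-up of the whole strict transform of $N$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{emb}]
{\bf Step 1. Making $Y$ smooth.} Suppose $Y$ is singular. Remove from $X$ the smooth connected components of $Y$, and let $H$ be the maximum of $H_p(\cI_Y)$ on the remaining open set $X^\circ$.

The Hilbert--Samuel function detects smoothness, and every irreducible component of $Y\cap X^\circ$ contains a singular point of $Y$. By semicontinuity, $H$ is therefore attained only at singular points. Its locus $S$ is closed in $X$.

At $p\in S$ the embedding dimension of $Y$ is $m=H(1)-1$. So near $p$ the scheme $Y$ lies in a smooth $N$ of dimension $m$, and $\cI_N\subset\cI_Y\subset\cW(\cI_Y)^1$. Apply
\[
\Res_m(X^\circ,\cW(\cI_Y),E).
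\]
Its centers lie over $S$, so it is also a sequence of blow-ups of $X$. By Corollary \ref{reduction}, the centers lie in the singular loci and satisfy (2), and at the end the Hilbert--Samuel function is less than $H$ at all singular points. Repeat with the new strict transform and the new boundary. By Lemma \ref{dcc}, the strict transform becomes smooth after finitely many repetitions.

{\bf Step 2. Normal crossings.} Now let $Y$ be smooth. For $m=n,n-1,\dots,0$ in turn, let $N$ be the union of the $m$-dimensional components of the current $Y$, and run $\Res_m$ for $\langle\cI_N,1\rangle$ and the current boundary.

Each component of $N$ eventually becomes a component of a center. At that moment it has SNC with the boundary, and we omit it from the center. All later centers are disjoint from it, so the omission changes nothing else. By Theorem \ref{rees}(2c), the remaining centers lie in the boundary. Condition (2) is clear, as $Y_i$ is smooth. This proves (1)--(3).

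{\bf Step 3. Functoriality.} Consider a smooth morphism to $X$ and one pass of Step 1. If the image misses $S$, that pass pulls back to empty blow-ups. Otherwise it pulls back to the corresponding pass upstairs, by Corollary \ref{props}(2) and Theorem \ref{rees}(2a). Step 2 is functorial by (2a) as well. Field extensions commute with all the constructions. Under a closed embedding $H$ and $m$ do not change, and we use Corollary \ref{props}(3) and Theorem \ref{rees}(2b).

For group actions, let $Z$ be a connected reduced scheme of finite type over $K$. The algebraic closure $K'$ of $K$ in $\Gamma(Z,\cO_Z)$ is a finite field extension of $K$, and it contains every subfield. Indeed, a nonrational element of a subfield defines a map $Z\to\bA^1$ missing all of $\mathbb Q$. Its constructible image is then finite, so the element is algebraic over $K$. Thus every isomorphism of such schemes is semilinear for the fields $K'$. Our construction is the same over $K'$ as over $K$, since derivations and Hilbert--Samuel functions are the same. By functoriality, isomorphisms between connected components which preserve the data lift. The lifts are unique by birationality, so actions lift.
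\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $Y$ is affine, embed it in a smooth affine $X$, apply Theorem \ref{emb} with $E=\emptyset$, and restrict the sequence to $Y$. The result does not depend on the embedding. By Theorem \ref{emb}(4) it suffices to compare embeddings $\iota_1,\iota_2$ in affine spaces $A_1,A_2$. Extend $\iota_2$ to a morphism $A_1\to A_2$. Its graph is a closed embedding $A_1\subset A_1\times A_2$ which carries $\iota_1$ to $(\iota_1,\iota_2)$. The same holds with the indices exchanged.

A smooth morphism to $Y$ is, locally on its source, the restriction of a smooth morphism to $X$: lift a standard smooth presentation and invert its Jacobian minor. So the construction is functorial on affine schemes. By the descent principle it extends functorially to all $Y$.

Properties (1), (2) and (4) follow as in Theorem \ref{emb}. By (1) and induction, all centers, and hence the exceptional divisor, lie over $\Sing Y$. Conversely, $Y_r\to Y$ is an open immersion outside the exceptional divisor, so that divisor contains the preimage of $\Sing Y$. It has SNC by Theorem \ref{emb}(3), since it contains no component of $Y_r$.
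\end{proof}

\section{Canonical resolution of Rees algebras}

All Rees algebras in this section are finitely generated.

\subsection{Equivalence}

For a real valuation $v$ of the function field of a component of $X$, with a center on $X$, put $v(\cR)=\inf_{j\ge1}v(\cR^j)/j$. If $b$ is a common multiple of the marks of a set of generators, then $v(\cR)=v(\cR^b)/b$. Call $\cR$ and $\cS$ \emph{equivalent} if $v(\cR)=v(\cS)$ for all $v$. In particular $\cR$ is equivalent to $\langle\cR^b,b\rangle$.

By the valuative criterion for integral dependence \cite[\S6.8]{SH}, equivalence means that $\cR^b$ and $\cS^b$ have the same integral closure for sufficiently divisible $b$. Equivalent algebras have the same cosupport. The first description shows that equivalence is preserved by sums and transforms. The second shows that it is preserved by pull-backs, including restrictions.

It is also preserved by $\cD$ (cf.\ \cite{V3}). For $a>0$, on a chart containing the center of $v$, put
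\[
v_a(f)=\min_\delta\bigl(v(D_\delta f)+a|\delta|\bigr).
\]
This is a Gauss valuation of $f(x+\xi)$, hence a valuation. We have $v(\cD\cR)\ge a$ if and only if $v_a(\cR)\ge a$, which proves the assertion.

\subsection{Maximal contact and glueing}

\begin{lemma}\label{contact}
Let $N$ be a contact subscheme for a differential algebra $\cR$. Along any admissible sequence, the strict transforms $N_i$ contain the centers, $\cR_i|_{N_i}$ is the transform of $\cR|_N$, and $\cosupp\cR_i=\cosupp(\cR_i|_{N_i})$.
\end{lemma}

\begin{proof}
We show by induction that $\cI_{N_i}\subset\cR_i^1$, and that at each point of $N_i$ there are formal coordinates $(s,u)$ with $N_i=V(u)$ in which $\widehat{\cR_i}$ is generated by $(u,1)$ and by marked functions of $s$ alone. This implies the lemma.

For $i=0$, write $f\in\widehat\cR^j$ as $\sum c_\delta(s)u^\delta$. Taylor's formula gives
\[
c_\delta=\sum_\gamma(-u)^\gamma D_\gamma D_\delta f\in\widehat\cR^{\,j-|\delta|},
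\]
where the derivatives are taken in $u$. So $(u,1)$ and the $(c_\delta,j-|\delta|)$ generate.

For the inductive step, the center lies in $N_i$, and $\cI_{N_{i+1}}=y^{-1}\sigma^*\cI_{N_i}$. After a change of the $s$ alone, the center is $V(u,s_1,\dots,s_c)$. At a point of $N_{i+1}$ over it we may take $y=s_1$. Then $(u,1)$ becomes $(u/y,1)$, and functions of $s$ become functions of the new coordinates on $N_{i+1}$.
\end{proof}

Call \'etale morphisms $\phi,\psi:\overline X\to X$ \emph{close} for $\cR$ if $\phi^*\cR=\psi^*\cR=:\overline\cR$ and $\phi=\psi$ on the subscheme $V(\overline\cR^1)$. In that case, for every ideal $\cJ$,
\begin{equation}\label{close}
\phi^*\cJ+\overline\cR^1=\psi^*\cJ+\overline\cR^1.
\end{equation}

\begin{lemma}[Glueing lemma, after \cite{W1}, \cite{Ko}]\label{glue}\
\begin{enumerate}
\item Let $N,\widetilde N$ be contact subschemes of the same dimension for a differential algebra $\cR$. There are close $\phi,\psi$ whose images contain $\cosupp\cR$ and for which $\phi^{-1}N=\psi^{-1}\widetilde N$.
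\item Let $\phi,\psi$ be close for any $\cR$, and let $C\subset\cosupp\cR$ be smooth and closed. Then $\phi^{-1}C=\psi^{-1}C$, and the induced morphisms $\phi',\psi'$ of the blow-ups are close for $\cR'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a closed point of the cosupport write $N=V(u)$ and $\widetilde N=V(\tilde u)$. As $K$ is infinite, we can choose $s$ so that both $(s,u)$ and $(s,\tilde u)$ are \'etale coordinates on a neighborhood $U$. Let $\phi,\psi$ be the projections from the fiber product $U\times_{\bA^n}U$ of these two maps. Then $\phi^{-1}N=\psi^{-1}\widetilde N$.

The two maps to $\bA^n$ agree on $Z=V(\cR^1)\cap U$. So the diagonal copy of $Z$ is open in both $\phi^{-1}Z$ and $\psi^{-1}Z$. Remove the rest of these two closed subschemes. Now $\phi^*\cR^1=\psi^*\cR^1$, and $\phi=\psi$ on the subscheme defined by this ideal. At its points, Taylor's formula gives
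\[
\psi^*f=\sum_\delta\phi^*(D_\delta f)\,(\psi^*x-\phi^*x)^\delta\in\phi^*\widehat\cR^j\qquad\text{for }f\in\cR^j.
\]
Elsewhere both pull-backs are trivial. By symmetry $\phi^*\cR=\psi^*\cR$. Now take the disjoint union of finitely many such pairs.

(2) Since $\cR^1\subset\cI_C$, formula \eqref{close} gives $\phi^{-1}C=\psi^{-1}C$. So the transforms of $\phi^*\cR$ and $\psi^*\cR$ are the same algebra $\overline\cR'$ on the same blow-up. Let $\bar y$ be a local equation of its exceptional divisor. The ideal $(\overline\cR')^1$ contains the pull-back of $\overline\cR^1$, and its quotient by $\bar y$. Hence $\sigma\phi'=\sigma\psi'$ on $V((\overline\cR')^1)$. Local generators $x_1,\dots,x_c$ of $\cI_C$ embed $X'$ in $X\times\mathbb P^{c-1}$. The homogeneous coordinates $\phi^*x_j/\bar y$ of $\phi'$ and $\psi^*x_j/\bar y$ of $\psi'$ agree modulo $(\overline\cR')^1$. So $\phi'=\psi'$ on that subscheme.
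\end{proof}

\subsection{Resolution algorithm}

\begin{proof}[Proof of Theorem \ref{rees}]
We prove in addition that both resolutions depend only on the equivalence class of $\cR$. We show that (1) in dimensions at most $m$ implies (2) for contact dimensions at most $m$, and that (2) for contact dimensions less than $n$ implies (1) in dimensions at most $n$.

\smallskip
{\bf Step 1. Construction of $\Res_m$.} Suppose first that there is a global contact subscheme $N$ of dimension $m$. At each stage, let $F_i$ be the list of exceptional divisors created so far. Let $E_i^{(s)}$ be the reduced set of points lying on the strict transforms of at least $s$ members of $E$; thus $E_i^{(0)}=X_i$.

We perform rounds $s=n,n-1,\dots,0$. At the start of round $s$, the cosupport of $\cR_i$ misses $E_i^{(s+1)}$, and $N_i$ is transversal to $F_i$. The round consists of blowing up in $X_i$ the centers of
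\begin{equation}\label{round}
\Res\Bigl(N_i,\ \bigl(\cR_i+\langle\cI_{E_i^{(s)}},1\rangle\bigr)\big|_{N_i},\ F_i|_{N_i}\Bigr).
\end{equation}

By Lemma \ref{contact}, the cosupport in \eqref{round} is $\cosupp\cR_i\cap E_i^{(s)}$. At each of its points, $E_i^{(s)}$ is the transversal intersection of the $s$ old members through that point. These members all contain the center there. The center has SNC with $F_i$, and hence with the whole boundary. Its blow-up keeps $N_i$ transversal to $F_i$, and transforms $\langle\cI_{E_i^{(s)}},1\rangle$ into $\langle\cI_{E_{i+1}^{(s)}},1\rangle$. So this description persists through the round, and at its end the cosupport of $\cR_i$ misses $E_i^{(s)}$. After round $0$ the cosupport is empty.

The sequence does not depend on $N$. Given a second choice $\widetilde N$, take $\phi,\psi$ from Lemma \ref{glue}(1). Suppose the two sequences agree up to the start of some round, and let $A$ and $\widetilde A$ be the two versions of that round. By Lemma \ref{glue}(2), the lifts $\phi_i,\psi_i$ are close for $\cR_i$. They pull back $F_i$ to the same list, and $\phi_i^{-1}N_i=\psi_i^{-1}\widetilde N_i$. By \eqref{close}, they also pull back $\cR_i+\langle\cI_{E_i^{(s)}},1\rangle$ to the same algebra. Functoriality of $\Res$ gives $\phi_i^*A=\psi_i^*\widetilde A$, and Lemma \ref{glue}(2) gives $\psi_i^*\widetilde A=\phi_i^*\widetilde A$. The image of $\phi_i$ contains $\cosupp\cR_i$, so $A=\widetilde A$.

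In general a contact subscheme exists on the disjoint union $U$ of a finite open cover. Its two pull-backs to $U\times_XU$ give the same sequence, so the sequence descends to $X$.

Property (a) follows from functoriality of $\Res$. For (b), a contact subscheme for $\cR$ is one for $\cR^*$, and the data \eqref{round} are the same on both sides. For (c), the centers of the rounds $s\ge1$ lie in the boundary. In round $0$ the algebra in \eqref{round} is zero, and Step 2a below blows up $N_i$.

Finally, let $\cR$ and $\cS$ be equivalent differential algebras, both with contact in dimension $m$. Then $\cR+\cS$ is differential and equivalent to each of them, and it admits the contact subschemes of each. Computing with these in turn shows that $\cR$, $\cR+\cS$ and $\cS$ have the same resolution.

\smallskip
{\bf Step 2. Construction of $\Res$.}

{\bf Step 2a.} Blow up the components of $X$ on which $\cR^1=0$. If $n=0$, this is already a resolution. Replace $\cR$ by an equivalent algebra $\langle\cJ,b\rangle$; now $\cJ$ is nonzero on every component.

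{\bf Step 2b. Reduction to the monomial case.} Write $\cJ=\cM\cN$, where $\cM$ is a monomial in the ideals of the irreducible components of the boundary and $\cN$ is divisible by none of them. Let $d$ be the maximum of $\ord_p\cN$ on $\cosupp\cR$. If $d>0$, put
\[
\cS=\cD\bigl(\langle\cJ,b\rangle+\langle\cN,d\rangle\bigr).
\]
At each point of $\cosupp\cS$ the order of $\cN$ is exactly $d$. So some derivative of order $d-1$ of a section of $\cN$ defines a contact hypersurface there. Apply $\Res_{n-1}(X,\cS,E)$. By Lemma \ref{giraud}, this sequence is admissible for $\langle\cJ,b\rangle$ and for $\langle\cN,d\rangle$, and at its end their cosupports are disjoint.

Consider one blow-up in this sequence. If $f\in\cN$ has order $d$ at a point of the center, then $y^{-d}\sigma^*f$ restricts on each chart of the fiber to a nonzero polynomial of degree at most $d$. So $y^{-d}\sigma^*\cN$ has order at most $d$ over the center, and is divisible by no exceptional component. It is therefore the new nonmonomial part. Hence $d$ has dropped at the end of the sequence. Repeat until $d=0$ or the cosupport is empty.

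The numbers $d/b$ and $v(\cN)/b$ are determined by the function $v\mapsto v(\cR)$ and the boundary. So the class of $\cS$ depends only on that of $\cR$. Under a smooth morphism, a pass either pulls back to the corresponding pass or, if the image misses $\cosupp\cS$, to empty blow-ups.

{\bf Step 2c. The monomial case.} Now $\cJ=\cM$ near the cosupport. For $p\in E^j$, let $a_j(p)\in\frac1b\NN$ be the exponent in $\cM$ of the component of $E^j$ through $p$, divided by $b$. For a set of indices $J$, the sum $a_J=\sum_{j\in J}a_j$ is locally constant on $E^J=\bigcap_{j\in J}E^j$. The cosupport is the union of the sets $\{a_J\ge1\}$.

Among the $J$ for which this set is nonempty, consider those of least cardinality $r$. Let $a$ be the largest value of $a_J$ for these $J$, and take the lexicographically first $J$ attaining it. Blow up $\{a_J=a\}\subset E^J$. This rule is functorial, and depends only on the class of $\cR$.

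The new divisor has exponent $a-1$. By minimality of $r$, this is less than $a_j$ along the center for each $j\in J$. Every point of the new divisor misses the strict transform of some $E^j$ with $j\in J$. So a sum at that point which involves the new divisor is strictly less than a sum with equally many terms at the image point. The other sums are unchanged, and $J$ no longer attains $a$. Thus either $r$ increases, or $r$ is unchanged and the pair consisting of $a$ and the number of $r$-element sets attaining it decreases lexicographically. Since $r\le n$ and $a\in\frac1b\NN$, the process ends with empty cosupport.
\end{proof}

\begin{remark}
Applied to $\langle\cI,1\rangle$, Theorem \ref{rees}(1) also gives the functorial principalization of an ideal $\cI$ which is nonzero on every component. The last transform is the unit ideal, so the total transform of $\cI$ is a monomial in the exceptional divisors.
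\end{remark}

\end{document}
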